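\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\kk}{\mathbf k}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathscr A}
\newcommand{\T}{\mathscr T}
\newcommand{\seed}{\mathscr S}
\newcommand{\La}{\Lambda}
\newcommand{\tLa}{\widetilde\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\tB}{\widetilde B}
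\newcommand{\Jex}{J_{\mathrm{ex}}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\gmod}{\text{-}\mathrm{gmod}}
\newcommand{\rmat}[1]{\mathbf r_{#1}}
\newcommand{\Rren}{R^{\mathrm{ren}}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}

\title[A short proof of the categorification criterion]
{A short proof of the criterion for monoidal categorification of cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kang, Kashiwara, Kim and Oh proved that an admissible quantum monoidal seed of
modules over a symmetric Khovanov--Lauda--Rouquier algebra can be mutated
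indefinitely, provided that the Grothendieck ring is the corresponding quantum
cluster algebra. We give a short proof, in which each new simple module is found
by a division in the Grothendieck ring. The proof also shows that admissibility
follows from the other hypotheses.
\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a short proof of the main theorem of \cite{KKKO14}, and removes
one of its hypotheses.

A cluster algebra (\cite{FZ02}), or a quantum cluster algebra (\cite{BZ05}), is
generated by elements which are produced from an initial seed by repeated
mutations. Following Hernandez and Leclerc (\cite{HL10}), one tries to realize it
as the Grothendieck ring of a monoidal category in such a way that the cluster
monomials become classes of simple objects. Their linear independence and the
positivity of their Laurent expansions then follow at once.

Let $R$ be a symmetric Khovanov--Lauda--Rouquier (KLR) algebra over an arbitrary
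field. Let $\C$ be a full subcategory of $R\gmod$ closed under convolution products,
subquotients, extensions and grading shifts. A quantum monoidal seed $\seed$ in $\C$
consists of commuting real simple modules $M_i$ and a compatible exchange matrix.
It is {\em admissible} if each of its exchange relations comes from a short exact
sequence
\[
0\to qU\to q^{m}M_k\circ M_k'\to V\to0 ,
\]
where $U$ and $V$ are the two exchange monomials and $M'_k$ is a simple module
commuting with the $M_i$ for $i\ne k$. Kang, Kashiwara, Kim and Oh showed that
admissibility is preserved by mutation when $K(\C)$ is the quantum cluster algebra
of $\seed$ (\cite[Theorem 6.3]{KKKO14}). This is the criterion behind their
categorification of quantum unipotent coordinate rings (\cite{KKKO18}). It has
been carried over to coherent sheaves on the affine Grassmannian (\cite{CW19})
and to quantum affine algebras (\cite{KKOP20}).

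We prove the following form of the criterion (Theorem~\ref{th:main} and
Corollary~\ref{cor:main}), in which admissibility is a conclusion.

\begin{maintheorem}
Let $\seed$ be a quantum monoidal seed of self-dual modules in $\C$, for example
the seed of an admissible pair. Assume that, over $\Q(q^{1/2})$, the Grothendieck
ring of $\C$ is the quantum cluster algebra $\A$ with initial seed $[\seed]$.
Then $\seed$ admits successive mutations in all directions, and $\seed$ and all
the seeds so obtained are admissible. In particular, if
$\Z[q^{\pm1/2}]\otimes K(\C)=\A$, then $\C$ is a monoidal categorification of $\A$.
\end{maintheorem}

The original proof compares the mutations in two directions $x$ and $y$. It
multiplies one exchange sequence by a power of $M'_x$, takes the images of
R-matrices, and cancels an auxiliary monomial, with cases according to the sign
of $b_{xy}$. Separate arguments show that the resulting module is real and
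commutes with the rest of the seed.

We look at one mutation only. The Laurent phenomenon shows that $[M_k]$ divides
no monomial of the mutated cluster, and we use this fact twice. First, expand the
new cluster variable in the basis of simple modules $S$. The exchange relation
gives upper bounds for the degrees $\La(M_k,S)$ and $\La(S,M_k)$ of the two
R-matrices. The sum of these degrees is non-negative, and this leaves room for
only one $S$. Second, let $P$ be a product of modules of the new cluster which
involves the new module. By induction $M_k\circ P$ has length two, while each
composition factor of $P$ contributes at least two to this length. Hence $P$ is
simple, which gives reality and commutativity together.

Lemmas~\ref{lem:commute}--\ref{lem:head} and Lemma~\ref{lem:adm} are due to
\cite{KKKO14}, and we include their proofs. Lemma~\ref{lem:head} is a part of the
solution given there to a conjecture of Leclerc (\cite{L03}), and the use of terms
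with maximal $\La$ goes back to the proof of \cite[Theorem 3.3]{KKKO14}.
The result closest to our division step is a theorem of Kashiwara and Kim
(\cite{KK19}): a simple module whose class is divisible by the class of a real
simple module $M$ has $M$ as a convolution factor. Proposition~\ref{prop:div} is an
analogue for sums of two simple classes. The paper \cite{KK19} also combines simple
modules with the Laurent phenomenon, in order to draw consequences from the
categorification. Qin (\cite{Qin17}) has a different approach to cluster monomials,
through triangular bases of injective-reachable cluster algebras. Recently Sakamoto
(\cite{Sak26}) showed that Laurent families are admissible seeds in the categories
$\mathscr C_w$ and in certain categories over quantum affine algebras, which are
already known to be monoidal categorifications. None of these results is quoted in
our proofs.

Section~1 states the facts on KLR algebras that we take from the literature.
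Section~2 proves the division result. Section~3 recalls quantum cluster algebras
and monoidal seeds, and Section~4 proves Main Theorem.

\section{KLR algebras and R-matrices}

\subsection{KLR algebras}
Fix a field $\kk$ and a symmetric generalized Cartan matrix $(a_{ij})_{i,j\in I}$,
and set $(\alpha_i,\alpha_j)=a_{ij}$. Let $R(\beta)$ be the symmetric KLR algebras
(\cite{KL09,R08}), with the usual generators $e(\nu)$, $x_a$, $\tau_a$. Their
parameters are $Q_{ii}=0$ and $Q_{ij}(u,v)\in\kk^\times(u-v)^{-a_{ij}}$ for $i\ne j$.

A {\em module} $M$ is a finite-dimensional graded $R(\beta)$-module for some
$\beta$, and its weight is $\wt M=-\beta$. The grading shift is given by
$(qM)_n=M_{n-1}$. We write $M\sim N$ if $M$ and $N$ are isomorphic up to a grading
shift. The convolution product $\circ$ is exact in each variable, and a product of
non-zero modules is non-zero. Each simple module has a unique self-dual grading
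shift (\cite{KL09}), and by \cite[Theorem 2.2]{LV11} we have
\begin{equation}\label{eq:dual}
(M\circ N)^*\simeq q^{(\wt M,\wt N)}N^*\circ M^* .
\end{equation}
A simple module $M$ is {\em real} if $M\circ M$ is simple.

The category $\C$ is fixed as in the introduction, and we set
\[
\F=\Q(q^{1/2}),\qquad \K=\F\otimes_{\Z[q^{\pm1}]}K(\C).
\]
The algebra $\K$ is graded by weights. For a module $M\in\C$ put
\[
\cl M=q^{-(\wt M,\wt M)/4}[M],\quad\text{so that}\quad
\cl{M\circ N}=q^{-(\wt M,\wt N)/2}\cl M\cl N .
\]
The elements $\cl S$, for $S\in\C$ self-dual and simple, form a basis $\B$ of $\K$.
By \eqref{eq:dual}, the rules $q^{1/2}\mapsto q^{-1/2}$ and $\cl M\mapsto\cl{M^*}$
define a ring anti-automorphism $\sigma$ of $\K$. It fixes $\B$ pointwise, and
therefore
\begin{equation}\label{eq:sigma}
\text{every $\sigma$-invariant element of $q^{\Z/2}\B$ belongs to $\B$.}
\end{equation}

\subsection{R-matrices}
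We recall the construction of \cite[Section 1]{KKK18}; see also
\cite[Section 1.2]{KKKO15}. Let $M$ and $N$ be non-zero modules and let $z$ have
degree $2$. Let $M_z$ be $\kk[z]\otimes M$, with $x_a$ acting as $z+x_a$. The
intertwiners of $R$ give non-zero $\kk[z]$-linear homomorphisms
\[
R_{M_z,N}\colon M_z\circ N\to N\circ M_z,\qquad
R_{N,M_z}\colon N\circ M_z\to M_z\circ N
\]
with the following properties.
\begin{enumerate}[(R1)]
\item They are functorial in $N$, and homogeneous of degree congruent to
$(\wt M,\wt N)$ modulo $2$.
\item $R_{M_z,N_1\circ N_2}=(N_1\circ R_{M_z,N_2})\,(R_{M_z,N_1}\circ N_2)$.
\item If $M$ has $m$ strands, then $R_{N,M_z}R_{M_z,N}$ is induced by the
endomorphism of $M_z\otimes N$ which acts on $e(\nu)(M_z\otimes N)$ by
$\prod_{a\le m<b}\bigl(Q_{\nu_a\nu_b}(x_a,x_b)+\delta_{\nu_a,\nu_b}\bigr)$
(\cite[Lemma 1.3.1]{KKK18}).
\end{enumerate}
Dividing by the largest possible power of $z$ gives $\Rren_{M_z,N}$ and
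$\Rren_{N,M_z}$. Setting $z=0$ then gives non-zero homomorphisms
\[
\rmat{M,N}\colon M\circ N\to N\circ M,\qquad \rmat{N,M}\colon N\circ M\to M\circ N .
\]
Up to sign, they do not depend on which factor carries $z$. We denote the degree
of $\rmat{M,N}$ by $\La(M,N)$. By (R1),
\begin{equation}\label{eq:parity}
\La(M,N)\equiv\La(N,M)\equiv(\wt M,\wt N)\pmod 2,
\end{equation}
so $\tLa(M,N)=\frac12\bigl(\La(M,N)+(\wt M,\wt N)\bigr)$ is an integer. By (R2),
\begin{equation}\label{eq:hex}
\rmat{M,N_1\circ N_2}=(N_1\circ\rmat{M,N_2})\,(\rmat{M,N_1}\circ N_2)
\end{equation}
whenever the right-hand side is non-zero.

On $n$ strands there is an involution of $R(\beta)$ which reverses the words $\nu$,
sends $x_a$ to $x_{n+1-a}$, and sends $\tau_ae(\nu)$ to
$(-1)^{\delta_{\nu_a,\nu_{a+1}}}\tau_{n-a}e(\nu_n,\dots,\nu_1)$. It permutes the
intertwiners and reverses convolution products. Hence each statement below has a
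{\em mirror image}, in which the order of all factors, and of the two arguments of
$\La$, is reversed.

We quote two results of \cite{KKKO15}. The first is the mirror image of Lemma~3.1
there.

\begin{lemma}\label{lem:sub}
Let $Y_1\subset M_1\circ M_2$ and $Y_2\subset M_2\circ M_3$ be submodules such that
$M_1\circ Y_2\subset Y_1\circ M_3$. Then there is a submodule $Z\subset M_2$ with
$Y_2\subset Z\circ M_3$ and $M_1\circ Z\subset Y_1$.
\end{lemma}

\begin{theorem}[{\cite[Theorem 3.2, Corollaries 3.3 and 3.7]{KKKO15}}]\label{th:hs}
Let $M$ be a real simple module, and let $N$ and $N'$ be simple modules.
\begin{enumerate}[\rm(i)]
\item $\rmat{M,M}$ is a scalar multiple of the identity.
\item The head $M\diamond N$ of $M\circ N$ is simple, and
$M\diamond N\sim\Img\rmat{M,N}$.
\item If $M\diamond N\sim M\diamond N'$, then $N\sim N'$.
\end{enumerate}
\end{theorem}

\section{Division by a real simple module}

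Throughout this section, $M$ is a real simple module in $\C$.

\subsection{Commuting modules}

\begin{lemma}\label{lem:commute}
Let $N$ be simple. Then $\La(M,N)+\La(N,M)\ge0$, and the following conditions are
equivalent:
\begin{enumerate}[\rm(a)]
\item $\La(M,N)+\La(N,M)=0$,
\item $\rmat{M,N}$ is bijective,
\item $M\circ N$ is simple.
\end{enumerate}
\end{lemma}

When they hold we say that $M$ and $N$ {\em commute}. In that case (b) gives
\begin{equation}\label{eq:qcomm}
[M][N]=q^{-\La(M,N)}[N][M].
\end{equation}

\begin{proof}
The product in (R3) acts as a polynomial in $z$ whose leading coefficient is a
non-zero scalar. Hence $\Rren_{N,M_z}\Rren_{M_z,N}$ is an injective endomorphism of
$M_z\circ N$, of degree $\La(M,N)+\La(N,M)$. The grading of $M_z\circ N$ is bounded
below, with finite-dimensional pieces. So this degree is non-negative, and if it is
zero the endomorphism is bijective. Setting $z=0$ shows that (a) implies (b).

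Conditions (b) and (c) are equivalent by Theorem~\ref{th:hs}\,(ii). If they hold,
then $N\circ M$ is simple too. Hence $\rmat{N,M}\rmat{M,N}$ is an automorphism of a
finite-dimensional graded space, and has degree $0$.
\end{proof}

\begin{lemma}\label{lem:prod}
A convolution product of pairwise commuting real simple modules, with repetitions
allowed, is simple.
\end{lemma}

\begin{proof}
Write it as $M_1\circ N$, where $N$ is simple by induction. By \eqref{eq:hex},
$\rmat{M_1,N}$ is a composition of bijections. Now apply Lemma~\ref{lem:commute}.
\end{proof}

\subsection{Leading terms}

\begin{lemma}\label{lem:head}
Let $N$ be simple. Then $\La(M,M\diamond N)=\La(M,N)$, and every composition factor
$S$ of $\Ker(M\circ N\to M\diamond N)$ satisfies $\La(M,S)<\La(M,N)$. In particular,
$M\diamond N$ occurs only once in $M\circ N$, even up to grading shift.
\end{lemma}

\begin{proof}
Set $P=M\circ N$ and $P_1=\Ker\rmat{M,N}$. By Theorem~\ref{th:hs}\,(i) and
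\eqref{eq:hex}, the map
\[
f=M\circ\rmat{M,N}\colon M\circ P\to P\circ M
\]
is a non-zero multiple of $\rmat{M,P}$, so $\La(M,P)=\La(M,N)$. Let $S$ be a non-zero
subquotient of $P$. By functoriality, $\Rren_{M_z,P}$ induces a map
$M_z\circ S\to S\circ M_z$ of the form $z^e\Rren_{M_z,S}$ with $e\ge0$. Thus
$\La(M,S)\le\La(M,N)$, with equality if and only if the map $M\circ S\to S\circ M$
induced by $f$ is non-zero.

Since $f$ kills $M\circ P_1$, the inequality is strict for the subquotients of $P_1$.
If it were strict for $P/P_1$, we would have
$M\circ\Img\rmat{M,N}=\Img f\subset P_1\circ M$. Lemma~\ref{lem:sub} would give
$Z\subset N$ with $\Img\rmat{M,N}\subset Z\circ M$ and $M\circ Z\subset P_1$.
Then $Z\ne0$ and $Z\ne N$, which is impossible as $N$ is simple.
\end{proof}

For $0\ne\phi\in\K$, let $\Supp\phi$ be the set of self-dual simple modules which occur
in the expansion of $\phi$. Let $\Top\phi\subset\Supp\phi$ be the subset on which
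$\La(M,\,\cdot\,)$ is maximal.

\begin{corollary}\label{cor:top}
If $\phi\ne0$, then $[M]\phi\ne0$. Up to grading shifts, $S\mapsto M\diamond S$ is a
bijection from $\Top\phi$ to $\Top([M]\phi)$, and it preserves $\La(M,\,\cdot\,)$.
\end{corollary}

\begin{proof}
Write $\phi=\sum a_S[S]$, and let $t$ be the value of $\La(M,\,\cdot\,)$ on
$\Top\phi$. Modulo the classes of simple modules with $\La(M,\,\cdot\,)<t$,
Lemma~\ref{lem:head} gives
$[M]\phi\equiv\sum_{S\in\Top\phi}a_S[M\diamond S]$. The modules $M\diamond S$ in this
sum satisfy $\La(M,M\diamond S)=t$, and their classes are linearly independent by
Theorem~\ref{th:hs}\,(iii).
\end{proof}

\subsection{Division of a binomial}

\begin{prop}\label{prop:div}
Let $U,V\in\C$ be simple modules which commute with $M$ and satisfy
\[
\La(M,V)=\La(M,U)+2,\qquad [V]\notin[M]\,\K .
\]
Let $\phi\in\K$ satisfy $[M]\phi=a[U]+b[V]$ with $a,b\in\F^\times$. Then $\Supp\phi$
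consists of a single module $N$, and $M\diamond N\sim V$.
\end{prop}

\begin{proof}
We have $\wt U=\wt V$, since otherwise a weight component of $\phi$ would show that
$[V]\in[M]\K$. Multiplication by $[M]$ is injective, so $\phi$ is homogeneous.
By \eqref{eq:parity}, all the numbers $\La(M,S)$ and $\La(S,M)$ with $S\in\Supp\phi$
have the same parity.

Set $p=\La(M,U)$. Multiply the given equation by $[M]$ on the right, use
\eqref{eq:qcomm}, and cancel $[M]$ on the left. This gives
\[
\phi[M]=aq^{p}[U]+bq^{p+2}[V],\qquad \La(U,M)=-p,\quad\La(V,M)=-p-2 .
\]
Apply Corollary~\ref{cor:top} to $[M]\phi$, and its mirror image to $\phi[M]$. We obtain
$N,N'\in\Supp\phi$ such that $M\diamond N\sim V$ and, for $S\in\Supp\phi$,
\begin{align*}
\La(M,N)&=p+2, & \La(M,S)&\le p &&\text{if } S\ne N,\\
\La(N',M)&=-p, & \La(S,M)&\le -p-2 &&\text{if } S\ne N'.
\end{align*}
If $N\ne N'$, then $\La(M,N)+\La(N,M)\le0$. By Lemma~\ref{lem:commute}, $M\circ N$ is
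then simple, so $M\circ N\sim V$, contrary to $[V]\notin[M]\K$. Hence $N=N'$. Any other
$S\in\Supp\phi$ would satisfy $\La(M,S)+\La(S,M)\le-2$, which
Lemma~\ref{lem:commute} excludes.
\end{proof}

\section{Quantum cluster algebras and monoidal seeds}

\subsection{Quantum seeds}
We follow \cite{BZ05}, with the sign of the exchange matrix chosen as in
\cite{KKKO14}. Let $J$ be a finite set, $\Jex\subset J$ the set of exchangeable
indices, and $\{\be_i\}$ the standard basis of $\Z^J$. Let $L=(\la_{ij})$ be a
skew-symmetric integer $J\times J$-matrix, and write $\la(\ ,\ )$ for its bilinear
form. Let $\tB=(b_{ik})$ be an integer $J\times\Jex$-matrix with skew-symmetric
principal part. For $k\in\Jex$ put
\[
\bu=\bu_k=(\max(b_{ik},0))_{i\in J},\qquad \bv=\bv_k=(\max(-b_{ik},0))_{i\in J}.
\]
The $k$-th entries of $\bu$ and $\bv$ are zero. The pair $(L,\tB)$ is
{\em compatible} if
\begin{equation}\label{eq:comp}
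\la(\be_i,\bu_k)-\la(\be_i,\bv_k)=2\delta_{ik}\qquad(i\in J,\ k\in\Jex).
\end{equation}

For elements $X_i$ with $X_iX_j=q^{\la_{ij}}X_jX_i$, set
$X^\ba=q^{\frac12\sum_{i>j}a_ia_j\la_{ij}}\prod_iX_i^{a_i}$, with the product taken in
increasing order for some total order on $J$. Then
$X^\ba X^\bb=q^{\la(\ba,\bb)/2}X^{\ba+\bb}$. If the $X_i$ lie in $\K$ and are
$\sigma$-invariant, so are the $X^\ba$ with $\ba\in\Z_{\ge0}^J$.

A {\em quantum seed} is a triple $\Sigma=(\{X_i\},L,\tB)$, where $(L,\tB)$ is compatible
and the $X_i$ are such elements of a skew field over $\F$, with linearly independent
Laurent monomials $X^\ba$ $(\ba\in\Z^J)$. We denote the $\F$-span of these monomials by
$\T(\Sigma)$. The $X^\ba$ with $\ba\in\Z_{\ge0}^J$ are the {\em cluster monomials} of
$\Sigma$.

The mutation $\mu_k\Sigma=(\{X'_i\},\mu_kL,\mu_k\tB)$ is the quantum seed with
\[
X'_k=X^{\bu-\be_k}+X^{\bv-\be_k},\qquad X'_i=X_i\quad(i\ne k).
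\]
Here $\mu_kL$ is the commutation matrix of the $X'_i$, and $\mu_k\tB$ is the usual
matrix mutation, which changes the sign of the $k$-th column. The operation $\mu_k$ is
an involution. With $c=\frac12\la(\be_k,\bv)$, equation \eqref{eq:comp} gives
\begin{equation}\label{eq:exch}
X_kX'_k=q^{c}\bigl(qX^\bu+X^\bv\bigr),\qquad
X'_kX_k=q^{-c}\bigl(q^{-1}X^\bu+X^\bv\bigr).
\end{equation}
The quantum cluster algebra $\A(\Sigma)$ is the $\Z[q^{\pm1/2}]$-algebra generated by
the variables of all its seeds, that is, of all iterated mutations of $\Sigma$.

\begin{theorem}[{Laurent phenomenon, \cite[Corollary 5.2]{BZ05}}]\label{th:laurent}
We have $\A(\Sigma)\subset\T(\Sigma')$ for every seed $\Sigma'$ of $\A(\Sigma)$.
\end{theorem}

\subsection{Quantum monoidal seeds}
Let $\{M_i\}_{i\in J}$ be a family of pairwise commuting self-dual real simple modules
in $\C$. Set
\[
X_i=\cl{M_i},\qquad L=\bigl(-\La(M_i,M_j)\bigr)_{i,j},\qquad D=(d_i)_i=(\wt M_i)_i .
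\]
Then $X_iX_j=q^{\la_{ij}}X_jX_i$ by \eqref{eq:qcomm}. By Lemma~\ref{lem:prod} and
\eqref{eq:sigma}, for each $\ba\in\Z_{\ge0}^J$ we have
\begin{equation}\label{eq:mono}
X^\ba=\cl{M(\ba)}\in\B
\end{equation}
for a self-dual simple module $M(\ba)$. This is the module
$\bigodot_iM_i^{\odot a_i}$ of \cite{KKKO14}.

In view of Lemma~\ref{lem:prod} and \eqref{eq:parity}, the definitions of
\cite[Sections 5 and 6]{KKKO14} take the following form for self-dual modules.

\begin{definition}\label{def:seed}
Let $\{M_i\}$, $L$, $D$ and $\tB$ be as above.
\begin{enumerate}[(i)]
\item The quadruple $\seed=(\{M_i\},L,\tB,D)$ is a {\em quantum monoidal seed} if
$(L,\tB)$ is compatible and $\wt M(\bu_k)=\wt M(\bv_k)$ for all $k\in\Jex$. We then
write $[\seed]=(\{\cl{M_i}\},L,\tB)$.
\item Such a seed {\em admits a mutation in direction $k$} if there are a simple
module $M'_k\in\C$ and exact sequences
\begin{align}
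&0\to qM(\bu)\to q^{m_k}M_k\circ M'_k\to M(\bv)\to0,\label{eq:ses1}\\
&0\to qM(\bv)\to q^{m'_k}M'_k\circ M_k\to M(\bu)\to0,\label{eq:ses2}
\end{align}
and if replacing $M_k,d_k,L,\tB$ by $M'_k,\zeta,\mu_kL,\mu_k\tB$ gives a quantum
monoidal seed. Here $\zeta=\wt M(\bu)-d_k$, and
\[
m_k=\tfrac12(d_k,\zeta)-c,\qquad m'_k=\tfrac12(d_k,\zeta)+c+1 .
\]
\item The pair $(\{M_i\},\tB)$ is {\em admissible} if, for each $k\in\Jex$, there is a
self-dual simple module $M'_k\in\C$ which commutes with all $M_i$ $(i\ne k)$ and fits
into an exact sequence \eqref{eq:ses1} with $\tLa(M_k,M'_k)$ in place of $m_k$.
\item The category $\C$ is a {\em monoidal categorification} of $\A([\seed])$ if
$\Z[q^{\pm1/2}]\otimes K(\C)=\A([\seed])$ and $\seed$ admits successive mutations in
all directions.
\end{enumerate}
\end{definition}

Compatibility is not assumed in (iii). The next lemma is needed only to see that
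admissible pairs fall under Main Theorem.

\begin{lemma}\label{lem:adm}
If $(\{M_i\},\tB)$ is admissible, then $(\{M_i\},L,\tB,D)$ is a quantum monoidal seed.
\end{lemma}

\begin{proof}
Fix $k$ and put $Y=\cl{M'_k}$. The exact sequence shows that
$\wt M(\bu)=\wt M(\bv)$ and that, for some $e\in\frac12\Z$,
\[
X_kY=q^e(qX^\bu+X^\bv),\qquad YX_k=q^{-e}(q^{-1}X^\bu+X^\bv).
\]
The second identity is the image of the first under $\sigma$. By the last assertion
of Lemma~\ref{lem:head}, $X^\bu$ and $X^\bv$ are linearly independent. Moreover, each
$X_i$ can be cancelled on either side, by Corollary~\ref{cor:top} and its mirror image.

For $i\ne k$, the element $X_i$ commutes with $X_kY$ up to a power of $q$, so
$\la(\be_i,\bu)=\la(\be_i,\bv)$. Comparing $(X_kY)X_k$ with $X_k(YX_k)$ gives
$\la(\be_k,\bu)=2e+2$ and $\la(\be_k,\bv)=2e$. This is \eqref{eq:comp}.
\end{proof}

\section{Monoidal categorification via KLR algebras}

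Let $\seed$ be a quantum monoidal seed in $\C$. We assume that
\begin{equation}\label{eq:hyp}
[\seed]\text{ is a quantum seed, and }
\K=\F\otimes_{\Z[q^{\pm1/2}]}\A([\seed]).
\end{equation}
As in \cite{KKKO14}, the identification takes the $\cl{M_i}$ to the initial cluster
variables. Put $\A=\A([\seed])$.

Call a seed $\Sigma=(\{X_i\},L,\tB)$ of $\A$ {\em simple} if all its cluster monomials
belong to $\B$. By \eqref{eq:mono}, the seed $[\seed]$ is simple. If $\Sigma$ is any
simple seed, then $X_i=\cl{M_i}$ for self-dual simple modules $M_i\in\C$. All the
products $M_i\circ M_j$ are simple, so these modules are real and commute, and
$\la_{ij}=-\La(M_i,M_j)$ by \eqref{eq:qcomm}.

\begin{prop}\label{prop:step}
Let $\Sigma$ be a simple seed of $\A$ and let $k\in\Jex$. Then $\Sigma'=\mu_k\Sigma$
is simple. The self-dual simple module $M'_k$ with $X'_k=\cl{M'_k}$ fits into exact
sequences \eqref{eq:ses1} and \eqref{eq:ses2}, and $m_k=\tLa(M_k,M'_k)$.
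\end{prop}

\begin{proof}
We first observe that
\begin{equation}\label{eq:nodiv}
\text{no cluster monomial of $\Sigma'$ belongs to $X_k\K$.}
\end{equation}
Indeed, $\K\subset\T(\Sigma')$ by Theorem~\ref{th:laurent}. In $\T(\Sigma')$ we have
$X_k=X'^{\,\bu-\be_k}+X'^{\,\bv-\be_k}$, and $\bu\ne\bv$ by \eqref{eq:comp}. So, for
$0\ne\psi\in\T(\Sigma')$, the lexicographically largest and smallest exponents of
$X_k\psi$ are different, and $X_k\psi$ is not a monomial.

\medskip\noindent
(a) {\em The new variable.}
The modules $U=M(\bu)$ and $V=M(\bv)$ commute with $M_k$. By \eqref{eq:qcomm} and
\eqref{eq:comp},
\[
\La(M_k,U)=-2c-2,\qquad \La(M_k,V)=-2c .
\]
Since $X^\bv$ is also a cluster monomial of $\Sigma'$, we have $[V]\notin[M_k]\K$ by
\eqref{eq:nodiv}. Hence Proposition~\ref{prop:div} applies to $\phi=X'_k\in\K$ and the
first identity in \eqref{eq:exch}. It gives $X'_k=t\cl{M'_k}$, where $t\in\F^\times$
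and $M'_k\in\C$ is self-dual and simple with $M_k\diamond M'_k\sim V$.

As $V$ occurs once in $M_k\circ M'_k$, comparing the coefficients of $\cl V$ in
\eqref{eq:exch} shows that $t\in q^{\Z/2}$. Also \eqref{eq:exch} gives
$\sigma(X'_k)X_k=\sigma(X_kX'_k)=X'_kX_k$. So $X'_k$ is $\sigma$-invariant, and $t=1$.

The first identity in \eqref{eq:exch} now says that $\wt U=\wt V=d_k+\wt M'_k$ and
\[
q^{m_k}[M_k\circ M'_k]=q[U]+[V].
\]
Thus $M_k\circ M'_k$ has length two. Its head is a shift of $V$, and $U\not\sim V$, so
we obtain \eqref{eq:ses1}. Taking the dual by \eqref{eq:dual} and shifting by $q$ gives
\eqref{eq:ses2}. Finally, $\La(M_k,M'_k)=\La(M_k,V)=-2c$ by Lemma~\ref{lem:head}, that
is, $m_k=\tLa(M_k,M'_k)$.

\medskip\noindent
(b) {\em The new monomials.}
We prove that $X'^{\,\ba}\in\B$ for $\ba\in\Z^J_{\ge0}$, by induction on $a_k$. If
$a_k=0$, then $X'^{\,\ba}=X^\ba\in\B$. Let $a_k>0$. By (a), $X'^{\,\ba}$ is, up to a
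power of $q^{1/2}$, the class of a convolution product $P$ of copies of $M'_k$ and of
the $M_i$ $(i\ne k)$. It is also $X'_kX'^{\,\ba-\be_k}$ up to such a power. So
\eqref{eq:exch} gives
\[
[M_k\circ P]=q^{r}X'^{\,\ba-\be_k+\bu}+q^{s}X'^{\,\ba-\be_k+\bv}
\qquad\text{for some } r,s\in\tfrac12\Z .
\]
Both monomials on the right lie in $\B$ by the induction hypothesis. Hence
$M_k\circ P$ has length two, and the classes of its composition factors are cluster
monomials of $\Sigma'$ up to powers of $q^{1/2}$.

For each composition factor $S$ of $P$, the module $M_k\circ S$ is a non-zero
subquotient of $M_k\circ P$. By \eqref{eq:nodiv} it is not simple, so it has length at
least two. By the exactness of $\circ$, the module $P$ has only one composition factor.
Therefore $X'^{\,\ba}\in q^{\Z/2}\B$, and \eqref{eq:sigma} completes the induction.
\end{proof}

\begin{theorem}\label{th:main}
Let $\seed$ be a quantum monoidal seed of self-dual modules in $\C$ which satisfies
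\eqref{eq:hyp}. Then $\seed$ admits successive mutations in all directions. For
$\seed$ and for each of its iterated mutations, the pair $(\{M_i\},\tB)$ is admissible.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:step} and induction, every seed $\Sigma$ of $\A$ is simple.
The sequences \eqref{eq:ses1} show that $\wt M(\bu_k)=\wt M(\bv_k)$ for all $k$, so the
modules of $\Sigma$ form a quantum monoidal seed. The same is true for $\mu_k\Sigma$;
in particular, $M'_k$ commutes with $M_i$ for $i\ne k$. The remaining requirements of
Definition~\ref{def:seed}\,(ii) and (iii) are stated in Proposition~\ref{prop:step}.
\end{proof}

We can now deduce Theorem~6.3, its corollary, and Main Theorem of \cite{KKKO14}.

\begin{corollary}\label{cor:main}
Let $(\{M_i\},\tB)$ be an admissible pair in $\C$, let $\seed=(\{M_i\},L,\tB,D)$, and
assume \eqref{eq:hyp}.
\begin{enumerate}[\rm(i)]
\item The seed $\seed$ admits successive mutations in all directions, and all the
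mutated pairs are admissible.
\item Every cluster monomial of $\A$ is $\cl S$ for a self-dual real simple module
$S\in\C$.
\item Every cluster monomial of $\A$ is a Laurent polynomial in the initial cluster
with coefficients in $\Z_{\ge0}[q^{\pm1/2}]$.
\item If $\Z[q^{\pm1/2}]\otimes K(\C)=\A$, then $\C$ is a monoidal categorification
of $\A$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statements (i) and (iv) follow from Lemma~\ref{lem:adm} and Theorem~\ref{th:main}.
Statement (ii) holds because every seed is simple and the square of a cluster monomial
is a cluster monomial.

For (iii) we argue as in \cite[Proposition 2.2]{HL10}. Let $Y$ be a cluster monomial.
By Theorem~\ref{th:laurent}, there is $\bb\in\Z_{\ge0}^J$ such that
$YX^\bb=\sum_{\ba\in\Z^J_{\ge0}}c_\ba X^\ba$ with $c_\ba\in\F$. The left-hand side is
the class of a module up to a power of $q^{1/2}$, and the $X^\ba$ are distinct elements
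of $\B$. Hence $c_\ba\in\Z_{\ge0}[q^{\pm1/2}]$.
\end{proof}

\begin{remark}
The equality in (iv) is part of the definition of a monoidal categorification, and
it is a hypothesis of Main Theorem in \cite{KKKO14}. Under \eqref{eq:hyp} alone,
(ii) gives an inclusion $\A\subset\Z[q^{\pm1/2}]\otimes K(\C)$ which becomes an equality
over $\F$. This is the sense in which we read the word ``categorification'' in
\cite[Corollary 6.4]{KKKO14}, whose proof does not compare the integral forms.
\end{remark}

\begin{remark}
The assumption \eqref{eq:hyp} was used only through the inclusions
$\A\subset\K\subset\T(\Sigma)$ for the seeds $\Sigma$ of $\A$. So Theorem~\ref{th:main}
holds whenever $\K$ lies between the quantum cluster algebra and the quantum upper
cluster algebra. The second inclusion plays no role in the mutation step of
\cite{KKKO14}. Here it gives \eqref{eq:nodiv}, which takes the place of admissibility.
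\end{remark}

\end{document}
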